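# Restoring ergodicity of mean-field dynamics with a weak common noise: a sticky coupling approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field diffusions may have several equilibria, and the associated $N$-particle systems then need a time exponential in $N$ to equilibrate. We prove that a finite-dimensional noise shared by all particles, however weak, removes this phenomenon as soon as its directions approximately span the interaction force. The limiting measure-valued process then has a unique invariant law and converges to it exponentially fast. The particle system converges at a rate independent of $N$, mixes in total variation in time $O(\log N)$, and satisfies propagation of chaos uniformly in time. The results cover the Desai–Zwanzig model with additive common noise in any dimension, at every temperature and for every strength of the attraction. On the torus, they show that finitely many noise modes suffice for any $C^1$ interaction kernel. The proof treats the difference between two mean fields as an external forcing. Most of this forcing is subtracted by a control variate carried by the common noise, and the rest is absorbed by a sticky coupling.

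## 1 Introduction

Mean-field models describe large populations in which each individual feels the others only through their empirical distribution. They are among the simplest models with phase transitions. The standard example is the Desai–Zwanzig system on $\mathbb R^d$,
$$
dX^i_t=-\nabla U(X^i_t)\,dt-\alpha\Big(X^i_t-\frac1N\sum_{j=1}^NX^j_t\Big)dt+\sqrt{\tfrac2\beta}\,dB^i_t+\sigma_0\,dW_t , \tag{1}
$$
where $U$ is a multi-well potential and $B^1,\dots,B^N,W$ are independent Brownian motions. For $\sigma_0=0$, a double well and a low temperature, the limit $N\to\infty$ has three equilibria [6]. Transitions between the two stable ones take a time exponential in $N$ [7].

The *common noise* $W$ models a fluctuating environment. It does not average out, so the limit of the empirical measure is a Markov process on a space of probability measures. A basic question is whether such a noise restores ergodicity, that is, whether this process has a single invariant law even when the deterministic limit has several equilibria. The state is infinite-dimensional while the noise is finite-dimensional, so the usual arguments based on nondegeneracy are not available.

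Ergodicity is known under convexity or weak interaction [18, 2], but in those regimes there is no phase transition to remove. It has also been obtained with infinite-dimensional noises [1, 8], and with divergence-free transport noises that are mixing and sufficiently strong [15].

The closest works are those of Maillet [18] and of Delarue, Maillet and Tanré [9]. For a non-convex $U$, the first proves that additive common noise restores uniqueness when there is no individual noise and the attraction is strong. The second allows individual noise and nonlinear attraction to the mean, but requires the individual noise to be small relative to the attraction. In both regimes the population stays concentrated near its mean, which behaves almost like a finite-dimensional diffusion. To our knowledge, the question has remained open for general values of the parameters in (1). We answer it for all $\alpha\ge0$, $\beta<\infty$ and $\sigma_0>0$, as a special case of a general criterion.

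Our comparison of a forced system with an unforced one parallels the work of Darshan, Eberle and Stoltz [5] on transport coefficients. They couple a diffusion subject to a forcing of size $\eta$ with its unforced version, using the sticky coupling of Eberle and Zimmer [13], and use the unforced process as a control variate. This works because the discrepancy between the two is of order $\eta$, uniformly in time and without convexity.

Two copies of a mean-field system are in the same situation, the forcing being the difference of their mean fields. That forcing is proportional to the discrepancy itself, so a direct sticky coupling only handles weak interactions, as in [10]. We therefore first subtract from the forcing everything that can be written as a drift of the common noise. The sticky coupling makes the discrepancy decay exponentially. The subtracted drift then has finite energy, and can be removed by a change of measure whose cost does not depend on $N$.

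Several tools are borrowed. The particle-wise approximation of sticky coupling and the concave distances come from Eberle [12]. Binding two solutions by a Girsanov shift is classical for stochastic PDEs [11, 16, 3], and our last step follows the weak Harris theorem of Hairer, Mattingly and Scheutzow [16].

**Outline.** Section 2 introduces the dynamics and the assumptions. Section 3 constructs the coupling, then states and proves the main results. Section 4 applies them to (1) and to general interactions on the torus, and discusses sharpness. Section 5 lists the cases that remain open. Two ancillary lemmas are proved in the appendices.

## 2 Mean-Field Dynamics with Common Noise

### 2.1 Definition of the Dynamics

The state space $\mathcal X$ is $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. On the torus, coefficients are seen as periodic functions on $\mathbb R^d$. We write $\mathcal P_p$ for the probability measures on $\mathcal X$ with a finite moment of order $p$, and $W_1$ for the Kantorovich distance on $\mathcal P_1$. The empirical measure of $\mathbf x\in\mathcal X^N$ is $\mu^{\mathbf x}$. We consider
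$$
dX^i_t=b(X^i_t,\mu^{\mathbf X_t})\,dt+\sqrt{\tfrac2\beta}\,dB^i_t+\sigma(X^i_t)\,dW_t,\qquad 1\le i\le N, \tag{2}
$$
where $W$ has values in $\mathbb R^n$ and $\sigma:\mathcal X\to\mathbb R^{d\times n}$. The semigroup of (2) is denoted by $P^N_t$. Matrices carry the Hilbert–Schmidt norm.

**Assumption 1.** The map $\sigma$ is bounded and Lipschitz, and $b$ is Lipschitz on bounded subsets of $\mathcal X\times\mathcal P_1$. There is $L\ge0$ such that, for all $x,y\in\mathbb R^d$ and $\mu\in\mathcal P_1$,
$$
I(x,y,\mu):=\langle x-y,b(x,\mu)-b(y,\mu)\rangle+\tfrac12\|\sigma(x)-\sigma(y)\|^2\le L|x-y|^2. \tag{3}
$$
If $\mathcal X=\mathbb R^d$, there are moreover $M,a_0\ge0$ and $m,\gamma>0$ such that
$$
I(x,y,\mu)\le M|x-y|-m|x-y|^2, \tag{4}
$$
$$
\int\langle x,b(x,\mu)\rangle\,\mu(dx)\le a_0-\gamma\int|x|^2\mu(dx)\qquad(\mu\in\mathcal P_2). \tag{5}
$$

On the torus we set $m=\gamma=1$ and $M=(L+1)\sqrt d$, so that (4) holds whenever $|x-y|\le\sqrt d$. Conditions (3) and (4) compare two particles in the *same* field $\mu$, and place no restriction on the number of equilibria. Define
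$$
\kappa=M\sqrt{\beta/m},\qquad \Gamma=1+e^{(\kappa+1)^2/2},\qquad c=\frac{m}{2(\kappa+1)\Gamma}.
$$

**Assumption 2.** There is a map $h:\mathcal P_1\to\mathbb R^n$, Lipschitz for $W_1$ with constant $K$, such that for all $x,\mu,\nu$,
$$
\big|b(x,\mu)-b(x,\nu)-\sigma(x)\big(h(\mu)-h(\nu)\big)\big|\le c\,W_1(\mu,\nu). \tag{6}
$$

The constant $K$ may be arbitrarily large. It measures the interaction in units of the common noise. By (6), $b$ is Lipschitz in $\mu$ with constant $L_1=K\|\sigma\|_\infty+c$. We put $L'=L+L_1$.

Both assumptions are in force throughout Sections 2 and 3. The system (2) has locally Lipschitz coefficients, and (5) prevents explosion. Let $v(x)=|x|^2$ on $\mathbb R^d$ and $v\equiv d$ on $\mathbb T^d$, and let $V(\mathbf x)=\mu^{\mathbf x}(v)$. Itô's formula and (5) give
$$
P^N_tV\le e^{-2\gamma t}V+V_0, \tag{7}
$$
with $V_0\ge1$ independent of $N$ and $K$. Hence (2) has an invariant probability measure $\pi_N$, and $\pi_N(V)\le V_0$.

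**Notation.** For a cost function $q$, $\mathcal W_q$ is the associated optimal transport cost. On $\mathcal X^N$ we use
$$
D(\mathbf x,\mathbf y)=\frac1N\sum_{i=1}^N\operatorname{dist}(x^i,y^i),\qquad \overline V(\mathbf x,\mathbf y)=V(\mathbf x)+V(\mathbf y).
$$
Note that $W_1(\mu^{\mathbf x},\mu^{\mathbf y})\le D(\mathbf x,\mathbf y)\le(2\overline V(\mathbf x,\mathbf y))^{1/2}$. The Kantorovich distance between laws on $(\mathcal P_1,W_1)$ is $\mathbb W$. The letter $C$ denotes constants that depend only on $d,\beta,L,M,m,a_0,\gamma$ and an upper bound for $\|\sigma\|_\infty$. In particular they depend neither on $N$ nor on $K$.

### 2.2 The Mean-Field Limit

The limiting equation is
$$
d\bar X_t=b(\bar X_t,\mu_t)\,dt+\sqrt{\tfrac2\beta}\,dB_t+\sigma(\bar X_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(\bar X_t\mid W), \tag{8}
$$
where $\bar X_0\sim\mu_0\in\mathcal P_2$ is independent of $(B,W)$.

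Its well-posedness follows from the usual fixed point argument [4, Section 2.1]. Freeze two continuous $W$-adapted flows $\mu,\mu'$ in the drift. By (3) and the Burkholder–Davis–Gundy inequality, the corresponding solutions satisfy
$$
\mathbb E\sup_{s\le t}|X_s-X'_s|^2\le C_T\int_0^t\mathbb E\,W_1(\mu_s,\mu'_s)^2\,ds\qquad(t\le T),
$$
with $C_T$ depending on $T$ and the coefficients. Picard iteration therefore gives a pathwise unique solution. By uniqueness, $(\mu_t)$ is a Markov process on $\mathcal P_2$, whose semigroup we denote by $Q_t$. As in (7),
$$
\mathbb E\,\mu_t(v)\le e^{-2\gamma t}\mu_0(v)+V_0. \tag{9}
$$

Let $\bar{\mathbf X}=(\bar X^1,\dots,\bar X^N)$ consist of copies of (8) with the same $W$ and independent $(\bar X^i_0,B^i)$. Given $W$, they are independent with law $\mu_t$. Set
$$
\eta_N=\sup_{t\ge0}\mathbb E\big|b(\bar X^1_t,\mu_t)-b(\bar X^1_t,\mu^{\bar{\mathbf X}_t})\big| .
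$$
By [14, Theorem 1], the empirical measure of $N$ independent samples from $\mu\in\mathcal P_2$ is at expected $W_1$-distance at most $\epsilon_N\,\mu(v)^{1/2}$ from $\mu$, where $\epsilon_N\to0$ depends only on $d$. Together with (9), this gives
$$
\sup_{t\ge 0}\mathbb E\,W_1(\mu^{\bar{\mathbf X}_t},\mu_t)\to0,\qquad \eta_N\to0. \tag{10}
$$
If $b(x,\mu)=b_1(x)+\int k(x,y)\mu(dy)$ with $k$ uniformly Lipschitz in $y$, a conditional variance computation gives $\eta_N=O(N^{-1/2})$.

## 3 Sticky Coupling with a Control Variate

### 3.1 Construction of the Coupling

The first component of the coupling is a particle system subject to an adapted forcing with continuous paths:
$$
dX^i_t=\big(b(X^i_t,\mu^{\mathbf X_t})+F^i_t\big)dt+\sqrt{\tfrac2\beta}\,dB^i_t+\sigma(X^i_t)\,dW_t,\qquad \eta(t)=\frac1N\sum_i|F^i_t|. \tag{11}
$$
We use two cases. One is $F=0$. The other is $\mathbf X=\bar{\mathbf X}$, for which $F^i_t=b(\bar X^i_t,\mu_t)-b(\bar X^i_t,\mu^{\bar{\mathbf X}_t})$ and $\mathbb E\,\eta(t)\le\eta_N$.

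The second component solves
$$
dY^i_t=b(Y^i_t,\mu^{\mathbf Y_t})\,dt+\sqrt{\tfrac2\beta}\,d\widetilde B^i_t+\sigma(Y^i_t)\,(dW_t+u_t\,dt), \tag{12}
$$
with the control variate
$$
u_t=\big(h(\mu^{\mathbf X_t})-h(\mu^{\mathbf Y_t})\big)\mathbf 1_{\{t<\tau\}} .
$$
Here $\tau$ is a first hitting time, specified in each application.

To define $\widetilde B^i$, write $\Delta^i=X^i-Y^i$, $r^i=|\Delta^i|$ and $e^i=\Delta^i/r^i$, with $e^i=0$ if $r^i=0$. Fix $\delta>0$ and a smooth $\vartheta:\mathbb R_+\to[0,\pi]$ equal to $0$ on $[0,\delta/2]$ and to $\pi$ on $[\delta,\infty)$. With further independent scalar Brownian motions $\xi^i$, let
$$
d\widetilde B^i_t=\Big(\mathrm{Id}-\big(1-\cos\vartheta(r^i_t)\big)\,e^i_t(e^i_t)^{\top}\Big)dB^i_t+\sin\vartheta(r^i_t)\,e^i_t\,d\xi^i_t .
$$
By Lévy's characterization, $\widetilde B^1,\dots,\widetilde B^N,W$ are independent Brownian motions. Each pair of particles is coupled by reflection when it is apart, and synchronously when it is together. Sticky couplings are obtained from such processes as $\delta\to0$ [13]. We only let $\delta\to0$ in the final inequalities, which avoids the degeneracy of the limiting process.

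The coefficients of (12) are locally Lipschitz and satisfy a one-sided linear growth bound, so $\mathbf Y$ is well defined for all times. On the torus we start with lifts for which $r^i_0=\operatorname{dist}(X^i_0,Y^i_0)\le\sqrt d/2$. Whenever $r^i$ reaches $\sqrt d$, we replace $Y^i$ by a lift nearest to $X^i$. These times do not accumulate, $r^i$ only jumps downwards, and $\operatorname{dist}(X^i,Y^i)\le r^i\le\sqrt d$.

### 3.2 Quantitative Results

**Theorem 1.** *Under Assumptions 1 and 2, there is $C$ such that the following holds with $\lambda=e^{-C(1+K^2)}$. For all $N\ge1$, $t\ge0$ and $\mathbf x,\mathbf y\in\mathcal X^N$,*
$$
\mathcal W_D\big(\delta_{\mathbf x}P^N_t,\delta_{\mathbf y}P^N_t\big)\le\lambda^{-1}e^{-\lambda t}\big(1+V(\mathbf x)+V(\mathbf y)\big)^{1/2}, \tag{13}
$$
$$
\big\|\delta_{\mathbf x}P^N_t-\pi_N\big\|_{\mathrm{TV}}\le N\lambda^{-1}e^{-\lambda t}\big(1+V(\mathbf x)\big)^{1/2}. \tag{14}
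$$

Thus the mixing time from configurations with bounded second moment is $O(\log N)$. The next result is the restoration of ergodicity in the limit.

**Theorem 2.** *Under Assumptions 1 and 2, the process $(\mu_t)$ has a unique invariant probability measure $\Pi$ on $\mathcal P_2$. With $\lambda$ of the same form as in Theorem 1,*
$$
\mathbb W\big(\operatorname{Law}(\mu_t),\Pi\big)\le\lambda^{-1}e^{-\lambda t}\big(1+\mu_0(v)\big)^{1/2}\qquad(t\ge0,\ \mu_0\in\mathcal P_2).
$$

The last result is propagation of chaos, in law and uniformly in time.

**Theorem 3.** *Under Assumptions 1 and 2, let $\mathbf X$ solve (2) with $\mathbf X_0\sim\mu_0^{\otimes N}$, where $\mu_0\in\mathcal P_2$. There is $C'$, independent of $N$, such that for every $\eta\in(0,1/e]$ with $\eta\ge\eta_N$,*
$$
\sup_{t\ge0}\ \mathcal W_{D\wedge1}\big(\operatorname{Law}(\mathbf X_t),\operatorname{Law}(\bar{\mathbf X}_t)\big)\le C'\eta\,\log^{5/2}(1/\eta).
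$$

For Lipschitz pair interactions the bound is $O(N^{-1/2}\log^{5/2}N)$. Up to the logarithm, this is the classical finite-time rate for this distance.

### 3.3 Properties of the Coupling

The following lemma is proved in Appendix A.

**Lemma 1.** *There is a concave $f\in C^2(\mathbb R_+)$ with $f(0)=0$ and $1\le f'\le\Gamma$, such that*
$$
\tfrac4\beta f''(r)+(M-mr)f'(r)\le-2c\,\Gamma r\qquad(r\ge0).
$$

Let
$$
S(\mathbf x,\mathbf y)=\frac1N\sum_if\big(\operatorname{dist}(x^i,y^i)\big),\qquad S_t=\frac1N\sum_if(r^i_t).
$$
Then $D\le S\le\Gamma D$. Moreover $S(\mathbf X_t,\mathbf Y_t)\le S_t$, with equality at $t=0$, and
$$
|u_t|\le KS_t\,\mathbf 1_{\{t<\tau\}}. \tag{15}
$$

The next proposition says that the discrepancy responds linearly to the forcing. Thanks to the control variate, $K$ does not appear in it.

**Proposition 1.** *For $c'\in\{0,c\}$ and every bounded stopping time $\varsigma\le\tau$,*
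$$
\mathbb E\big[e^{c'\varsigma}S_\varsigma\big]\le\mathbb E S_0+\mathbb E\int_0^\varsigma e^{c's}\big(\Gamma\eta(s)+C\delta\big)\,ds .
$$

*Proof.* We drop the index $i$ and set $\Sigma=\sigma(X)-\sigma(Y)$. Then
$$
d\Delta=A\,dt+\sqrt{\tfrac2\beta}\;e\,\big((1-\cos\vartheta)\,e\cdot dB-\sin\vartheta\,d\xi\big)+\Sigma\,dW .
$$
Before $\tau$, Assumption 2 gives
$$
A=b(X,\mu^{\mathbf X})-b(Y,\mu^{\mathbf X})+F+R,\qquad |R|\le c\,W_1(\mu^{\mathbf X},\mu^{\mathbf Y})\le c\,\bar r,
$$
where $\bar r=N^{-1}\sum_jr^j$.

Apply Itô's formula to $(|\Delta|^2+\epsilon^2)^{1/2}$ and let $\epsilon\to0$. The individual noise acts along $e$ and vanishes for $r\le\delta/2$, so its second-order term tends to zero uniformly. The second-order term of the common noise is bounded by a constant times $r$, since $\sigma$ is Lipschitz. By dominated convergence, after localization,
$$
dr=\mathbf 1_{\{r>0\}}\Big(e\cdot A+\frac{\|\Sigma\|^2-|\Sigma^{\top}e|^2}{2r}\Big)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\ge\tfrac4\beta(1-\cos\vartheta)\,dt, \tag{16}
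$$
where $\mathcal M$ is a continuous local martingale. On the torus, (16) holds between the jumps.

By (3) and (4), the drift in (16) is at most $\min(Lr,M-mr)+|F|+c\bar r$. If $r\ge\delta$, then $d\langle\mathcal M\rangle\ge(8/\beta)\,dt$ and we use Lemma 1. If $r<\delta$, we use $f''\le0$ and $Lr\le L\delta$. In both cases the drift of $f(r)$ is at most
$$
-2c\,\Gamma r+\Gamma|F|+c\,\Gamma\bar r+C\delta .
$$
Averaging over the particles and using $S_t\le\Gamma\bar r_t$, we see that the drift of $S_t$ is at most $-cS_t+\Gamma\eta(t)+C\delta$. Jumps only decrease $S_t$. Since $S_t\ge0$, localization and Fatou's lemma give the claim. ∎

The process $\mathbf Y$ does not have the law of the particle system. The next lemma repairs this by gluing it to a process that does.

**Lemma 2.** *Suppose that $\int_0^T|u_t|^2dt$ is bounded by a constant, and let*
$$
Z_t=\exp\Big(-\int_0^tu_s\cdot dW_s-\frac12\int_0^t|u_s|^2ds\Big).
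$$
*For every continuous cost $q$ with values in $[0,1]$,*
$$
\mathcal W_q\big(\operatorname{Law}(\mathbf X_T),\operatorname{Law}(\mathbf Y_0)P^N_T\big)\le\mathbb E\big[(1\wedge Z_T)\,q(\mathbf X_T,\mathbf Y_T)\big]+\mathbb E(1-Z_T)^+ . \tag{17}
$$
*Moreover, for a universal constant $C_0$,*
$$
\mathbb E(1-Z_T)^+\le C_0\,\mathbb E\Big[\Big(\int_0^T|u_t|^2dt\Big)^{1/2}\Big]. \tag{18}
$$

*Proof.* Under $Z_T\mathbb P$, the processes $\widetilde B^i$ and $W+\int u\,dt$ are independent Brownian motions on $[0,T]$, and the law of $\mathbf Y_0$ is unchanged. Hence $\mathbf Y_T$ has law $\operatorname{Law}(\mathbf Y_0)P^N_T$ under $Z_T\mathbb P$.

The image of $(1\wedge Z_T)\mathbb P$ under $(\mathbf X_T,\mathbf Y_T)$ therefore has marginals dominated by the two laws in (17). Its mass is $1-\mathbb E(1-Z_T)^+$. Coupling the remaining masses arbitrarily proves (17).

For (18), let $\varrho$ be the exit time of $Z$ from $(1/2,2)$. Since $|Z_\varrho-1|\ge1/2$,
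$$
\mathbb E(1-Z_T)^+\le\mathbb E|Z_{\varrho\wedge T}-1|+\mathbb P(\varrho\le T)\le3\,\mathbb E|Z_{\varrho\wedge T}-1| .
$$
As $\langle Z\rangle_{\varrho\wedge T}\le4\int_0^T|u_t|^2dt$, the Burkholder–Davis–Gundy inequality in $L^1$ concludes the proof. ∎

The last ingredient is a regularization estimate, proved in Appendix B.

**Lemma 3.** *For all $\mathbf x,\mathbf y$, one has $\|\delta_{\mathbf x}P^N_1-\delta_{\mathbf y}P^N_1\|_{\mathrm{TV}}\le\sqrt\beta\,e^{L'}N\,D(\mathbf x,\mathbf y)$.*

### 3.4 Proof of Theorem 1

Define
$$
s_*=4\Gamma\sqrt{V_0},\qquad \sqrt\theta=\frac1{8\,(1+C_0K/\sqrt{2c})},\qquad q=\min\big(1,\sqrt{S/\theta}\big).
$$
Let $T$ be the smallest time such that
$$
e^{-cT}\le\tfrac1{64},\qquad 4s_*e^{-cT}\le\tfrac\theta4,\qquad e^{-2\gamma T}\le\tfrac14 .
$$
Then $T\le C(1+K)$.

Run the coupling from $\mathbf x\ne\mathbf y$ with $F=0$ and $\tau=\inf\{t:e^{ct}S_t\ge a\}$, where $a>0$ is chosen below. Proposition 1 with $\varsigma=\tau\wedge T$, together with (15), gives
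$$
\mathbb P(\tau\le T)\le\frac{S_0+o(1)}a,\qquad
\mathbb E[S_T;\tau>T]\le e^{-cT}\big(S_0+o(1)\big),\qquad
\int_0^T|u_t|^2dt\le\frac{K^2a^2}{2c}. \tag{19}
$$
Here $o(1)\to0$ as $\delta\to0$. The left-hand side of (17) does not depend on $\delta$, so these terms disappear from the estimates below. We abbreviate $w(\mathbf x,\mathbf y)=\mathcal W_q(\delta_{\mathbf x}P^N_T,\delta_{\mathbf y}P^N_T)$.

**Nearby configurations.** Suppose that $S_0\le\theta$, and take $a=\sqrt{S_0}$. By Lemma 2, Jensen's inequality and (19),
$$
w(\mathbf x,\mathbf y)\le\Big(\frac{e^{-cT}S_0}{\theta}\Big)^{1/2}+\sqrt{S_0}+\frac{C_0K\sqrt{S_0}}{\sqrt{2c}}\le\frac14\,q(\mathbf x,\mathbf y). \tag{20}
$$

**Configurations in a sublevel set.** Suppose that $\overline V(\mathbf x,\mathbf y)\le8V_0$, so that $S_0\le s_*$. Take $a=4s_*$ and set $J=K^2a^2/(2c)$.

By (19), $\tau>T$ with probability at least $3/4-o(1)$. On this event $S_T\le\theta/4$, hence $q(\mathbf X_T,\mathbf Y_T)\le1/2$. By Chebyshev's inequality, with probability at least $3/4$,
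$$
\log Z_T\ge-2\sqrt J-J/2\ge-J-2 .
$$
The right-hand side of (17) equals $1-\mathbb E[(1\wedge Z_T)(1-q)]$. Therefore
$$
w(\mathbf x,\mathbf y)\le1-p,\qquad p:=\tfrac14e^{-J-2}\ge e^{-C(1+K^2)} . \tag{21}
$$

**Contraction of a weighted cost.** Let $\omega=p/(8V_0)$ and $\rho=\big(q\,(1+\omega\overline V)\big)^{1/2}$. By (7), under any coupling at time $T$, the expectation of $\overline V$ is at most $\overline V(\mathbf x,\mathbf y)/4+2V_0$. Applying the Cauchy–Schwarz inequality to a coupling that is optimal for $q$ gives
$$
\mathcal W_\rho(\delta_{\mathbf x}P^N_T,\delta_{\mathbf y}P^N_T)^2\le w\,\big(1+\omega\overline V/4+2\omega V_0\big),
$$
where $w$ and $\overline V$ are evaluated at $(\mathbf x,\mathbf y)$. We bound the right-hand side in three cases.

- If $q<1$, then (20) and $2\omega V_0\le1$ bound it by $\rho^2/2$.
- If $q=1$ and $\overline V\le8V_0$, then (21) bounds it by $(1-p)(1+p/2)\le(1-p/2)\rho^2$.
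- If $q=1$ and $\overline V>8V_0$, it is at most $1+\omega\overline V/2$. Since $\omega\overline V\ge p$, this is at most $\frac{1+p/2}{1+p}\rho^2\le(1-p/4)\rho^2$.

In all cases,
$$
\mathcal W_\rho(\delta_{\mathbf x}P^N_T,\delta_{\mathbf y}P^N_T)\le e^{-p/8}\rho(\mathbf x,\mathbf y).
$$
The transport cost between two mixtures is at most the mixture of the transport costs [19, Theorem 4.8], so this inequality can be iterated.

**Conclusion.** We have $D\le\sqrt{2/\omega}\,\rho$. Indeed, if $S\le\theta$ then $D\le S\le(S/\theta)^{1/4}\le\rho$. Otherwise $q=1$ and $D\le(2\overline V)^{1/2}$.

Write $t=jT+s$ with $0\le s<T$, and couple arbitrarily on $[0,s]$. Using (7),
$$
\mathcal W_D(\delta_{\mathbf x}P^N_t,\delta_{\mathbf y}P^N_t)\le\sqrt{2/\omega}\;e^{-jp/8}\,\big(1+2V_0+\overline V(\mathbf x,\mathbf y)\big)^{1/2}.
$$
Since $j\ge t/T-1$, the bounds on $p$ and $T$ yield (13).

For $t\ge1$, integrate (13) at time $t-1$ against $\pi_N(d\mathbf y)$ and apply Lemma 3. As $L'\le C(1+K)$, this gives (14) after increasing $C$. For $t<1$ the right-hand side of (14) is at least one. ∎

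### 3.5 Proofs of Theorems 2 and 3

*Proof of Theorem 2.* We first use the synchronous coupling, that is, $\vartheta\equiv0$ and $u\equiv0$, with fixed lifts on the torus. Formula (16), the Lipschitz bound on $b$ in $\mu$ and Grönwall's lemma give
$$
\mathbb E\,\bar r_t\le e^{L't}\Big(\mathbb E\,\bar r_0+\int_0^t\mathbb E\,\eta(s)\,ds\Big). \tag{22}
$$
Apply this with first component $\bar{\mathbf X}$ and $\mathbf Y_0=\bar{\mathbf X}_0$, and use (10). It follows that the law of the empirical measure of (2), started from $\mu^{\otimes N}$, converges for $\mathbb W$ to $\delta_\mu Q_t$.

We may therefore let $N\to\infty$ in (22) with $F=0$, and in (13), with independent and identically distributed initial pairs. For $\mu,\nu\in\mathcal P_2$ we obtain
$$
\mathbb W(\delta_\mu Q_t,\delta_\nu Q_t)\le e^{L't}W_1(\mu,\nu), \tag{23}
$$
$$
\mathbb W(\delta_\mu Q_t,\delta_\nu Q_t)\le\lambda^{-1}e^{-\lambda t}\big(1+\mu(v)+\nu(v)\big)^{1/2}. \tag{24}
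$$

Integrating (24) against $\delta_\mu Q_s(d\nu)$ and using (9) shows that $(\delta_\mu Q_t)_{t\ge0}$ is Cauchy for the complete metric $\mathbb W$. Its limit $\Pi$ does not depend on $\mu$, by (24). It satisfies $\int\nu(v)\,\Pi(d\nu)\le V_0$, by (9) and lower semicontinuity. It is invariant, by (23).

Integrating (24) against $\Pi$ gives the stated rate, after increasing $C$. Finally, $\delta_\mu Q_t\to\Pi$ for every $\mu\in\mathcal P_2$, so by dominated convergence any invariant probability measure on $\mathcal P_2$ equals $\Pi$. ∎

*Proof of Theorem 3.* Let $T=\lambda^{-1}\log(1/\eta)$ and $s=(t-T)^+$. We compare both laws with $\nu:=\operatorname{Law}(\bar{\mathbf X}_s)P^N_{t-s}$.

If $s=0$, then $\nu=\operatorname{Law}(\mathbf X_t)$. If $s>0$, then (13), (7) and (9) give
$$
\mathcal W_D\big(\operatorname{Law}(\mathbf X_t),\nu\big)\le\lambda^{-1}\eta\,\big(1+2\mu_0(v)+2V_0\big)^{1/2}. \tag{25}
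$$

Next, run the coupling on $[s,t]$ with first component $\bar{\mathbf X}$ and $\mathbf Y_s=\bar{\mathbf X}_s$. Let $\tau$ be the first time at which the distance $S$ reaches $1$, and let $S^*$ be the minimum of $1$ and the supremum of $S$ on $[s,t\wedge\tau]$.

Apply Proposition 1 with $c'=0$, stopping when $S$ reaches a level $a\in(0,1)$. This gives $\mathbb P(S^*>a)\le(\Gamma\eta+C\delta)T/a$. Integrating over $a$,
$$
\mathbb E S^*\le\eta+(\Gamma\eta+C\delta)\,T\log(1/\eta).
$$
We have $D(\bar{\mathbf X}_t,\mathbf Y_t)\wedge1\le S^*$, and by (15) the control satisfies $|u|\le KS^*$ on $[s,t]$. Lemma 2 and the limit $\delta\to0$ then yield
$$
\mathcal W_{D\wedge1}\big(\operatorname{Law}(\bar{\mathbf X}_t),\nu\big)\le\big(1+C_0K\sqrt T\big)\big(\eta+\Gamma\eta\,T\log(1/\eta)\big).
$$
Adding (25) and substituting the value of $T$ proves the theorem. ∎

## 4 Examples

### 4.1 Additive Common Noise

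**Corollary 1.** *Let $U\in C^2(\mathbb R^d)$ satisfy $\nabla^2U\ge m\,\mathrm{Id}$ outside a ball, for some $m>0$. Then Theorems 1–3 hold for (1), for every $\alpha\ge0$, $\beta\in(0,\infty)$ and $\sigma_0>0$. For $\sigma_0\le1$ one may take $\lambda=\exp(-C(1+\alpha^2/\sigma_0^2))$, with $C$ depending only on $U$, $\beta$ and $d$.*

*Proof.* Let $R_0$ be the radius of the ball, and choose $L\ge0$ with $\nabla^2U\ge-L\,\mathrm{Id}$. Then (3) holds. A segment meets the ball in length at most $2R_0$, so (4) holds with $M=2R_0(L+m)$.

The confinement satisfies (5), and the attraction contributes $-\alpha\int|x-\int y\,d\mu|^2d\mu\le0$ to its left-hand side. Finally, the left-hand side of (6) vanishes for $h(\mu)=(\alpha/\sigma_0)\int y\,\mu(dy)$, and $K=\alpha/\sigma_0$. ∎

This includes $U(x)=|x|^4/4-|x|^2/2$, on both sides of the phase transition. No gradient structure is needed. The same choice of $h$ handles any drift $b_1(x)+H(\mu)$ with $H$ Lipschitz that satisfies Assumption 1.

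### 4.2 General Interactions on the Torus

**Corollary 2.** *On $\mathbb T^d$, let $b(x,\mu)=b_1(x)+\int k(x,y)\mu(dy)$, with $b_1$ Lipschitz and $k\in C^1$. Fix $\beta$ and $\Lambda>0$. There is an integer $\ell$ with the following property. If $\sigma$ is $\Lambda$-Lipschitz and the span of its columns contains the trigonometric vector fields of degree at most $\ell$, then Theorems 1–3 hold.*

*Proof.* Assumption 1 holds with a constant $L$ that depends only on $b_1$, $k$ and $\Lambda$. This fixes $c$.

Let $k_\ell$ be the Fejér mean of $k$ in the variable $x$. Since $\nabla_yk$ is uniformly continuous, $\|\nabla_y(k-k_\ell)\|_\infty\le c$ for $\ell$ large.

The function $x\mapsto\int k_\ell(x,y)\mu(dy)$ is a trigonometric vector field of degree at most $\ell$, and its coefficients are Lipschitz in $\mu$. It can thus be written as $\sigma(x)h(\mu)$ with $h$ Lipschitz. Inequality (6) follows from Kantorovich duality. ∎

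The number of modes does not grow as their amplitudes tend to zero. For the Kuramoto kernel, proportional to $\sin2\pi(x-y)$, the two modes $\sin2\pi x$ and $\cos2\pi x$ suffice at every coupling strength.

### 4.3 Sharpness

In both examples below, $\mathcal X=\mathbb R$, $\sigma\equiv\sigma_0$, and $\bar\mu$ denotes the mean of $\mu$.

**Assumption 2 cannot be dropped.** For $j\in\{0,1\}$, let $\nu_j$ have density proportional to $e^{-\beta x^2/2}(\cosh x)^{j\beta}$, and let $s_j=\int|x|\,d\nu_j$. Then $s_0<s_1$. Choose a bounded Lipschitz function $G$ with $G(s_j)=j$, and set
$$
b(x,\mu)=-x+G\Big(\int|y-\bar\mu|\,\mu(dy)\Big)\tanh(x-\bar\mu).
$$
This drift satisfies Assumption 1 and is Lipschitz in $\mu$.

Let $d\zeta_t=-\zeta_t\,dt+\sigma_0\,dW_t$. For each $j$, the translate of $\nu_j$ by $\zeta_t$ solves (8), because $\nu_j$ is centred and invariant for the drift $-x+j\tanh x$. Taking $\zeta$ stationary gives two distinct invariant laws, for every $\sigma_0>0$.

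**The order of the rate is optimal.** Let $b(x,\mu)=-x+2\tanh\bar\mu$, so that $K=2/\sigma_0$. The mean of $\mu_t$ solves
$$
d\bar\mu_t=(-\bar\mu_t+2\tanh\bar\mu_t)\,dt+\sigma_0\,dW_t .
$$
This is a scalar double-well diffusion. By the Freidlin–Wentzell exit estimates [20, Chapter 4], it stays in its initial well for a time at least $e^{c_1/\sigma_0^2}$ with probability tending to one as $\sigma_0\to0$, for some $c_1>0$. Hence $K^2$ cannot be replaced by $o(K^2)$ in Theorem 2.

## 5 Perspectives

The argument uses the individual noise to bring particles together. It therefore does not contain the zero-temperature result of [18]. Nor does it contain the result of [9] for attractions that are far from linear.

The main remaining case is a purely additive common noise combined with an interaction that is far from satisfying (6), for instance a general convex pair potential. The first example of Section 4.3 shows that some interplay between confinement and interaction would have to be used there. A Hörmander-type condition on the brackets of $b$ and $\sigma$ is a natural candidate.

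We also do not know whether the logarithm in Theorem 3 can be removed, or whether the results extend to kinetic Langevin dynamics.

## Appendix A. Proof of Lemma 1

Let $a=(\kappa+1)/2$, and define
$$
g(z)=z+\frac{\Gamma-1}{a}\big(1-e^{-az}\big).
$$
This function is concave, with $g(0)=0$ and $1\le g'\le\Gamma$. Moreover,
$$
4g''+(\kappa-z)g'=\kappa-z-(\Gamma-1)e^{-az}(\kappa+2+z).
$$
If $z\le\kappa+1$, then $(\Gamma-1)e^{-az}\ge1$, so the right-hand side is at most $-z$. If $z\ge\kappa+1$, it is at most $\kappa-z\le-z/(\kappa+1)$. In both cases it is at most $-z/(\kappa+1)$.

Now put $s=\sqrt{m\beta}$ and $f(r)=g(sr)/s$. With $z=sr$,
$$
\tfrac4\beta f''(r)+(M-mr)f'(r)=\frac ms\big(4g''(z)+(\kappa-z)g'(z)\big)\le-\frac{mr}{\kappa+1}=-2c\,\Gamma r .\qquad∎
$$

## Appendix B. Proof of Lemma 3

On the torus, choose nearest lifts of $\mathbf x$ and $\mathbf y$ and keep them fixed. Drive both systems by the same $W$. Couple their individual noises by a single reflection in $\mathbb R^{Nd}$, in the direction of $\mathbf X-\mathbf Y$, until they meet [17]. Afterwards let them move together.

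Let $R_t$ be the Euclidean distance in $\mathbb R^{Nd}$, so that $R_0\le ND(\mathbf x,\mathbf y)$. By the Cauchy–Schwarz inequality,
$$
W_1(\mu^{\mathbf X},\mu^{\mathbf Y})\sum_i|X^i-Y^i|\le R^2 .
$$
With (3) and Itô's formula, this shows that before the meeting time
$$
dR_t\le L'R_t\,dt+d\mathcal M_t,\qquad d\langle\mathcal M\rangle_t\ge(8/\beta)\,dt .
$$

If the systems have not met by time $1$, the local martingale $\int_0^te^{-L's}d\mathcal M_s$ stays above $-R_0$ on $[0,1]$. Its quadratic variation at time $1$ is then at least $v_1=8e^{-2L'}/\beta$. By the Dambis–Dubins–Schwarz theorem and the reflection principle, this event has probability at most
$$
R_0\sqrt{2/(\pi v_1)}\le\sqrt\beta\,e^{L'}R_0 .
$$
The coupling inequality concludes the proof. ∎

## References

1. L. Angeli, J. Barré, M. Kolodziejczyk, M. Ottobre. Well-posedness and stationary solutions of McKean–Vlasov (S)PDEs. *J. Math. Anal. Appl.* 526 (2023).
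2. J. Bao, J. Wang. Long time behavior of one-dimensional McKean–Vlasov SDEs with common noise. Preprint (2024).
3. O. Butkovsky, A. Kulik, M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. *Ann. Appl. Probab.* 30 (2020).
4. R. Carmona, F. Delarue. *Probabilistic Theory of Mean Field Games with Applications II.* Springer (2018).
5. S. Darshan, A. Eberle, G. Stoltz. Sticky coupling as a control variate for sensitivity analysis. arXiv:2409.15500 (2024).
6. D. A. Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. *J. Stat. Phys.* 31 (1983).
7. D. A. Dawson, J. Gärtner. Large deviations, free energy functional and quasi-potential for a mean field model of interacting diffusions. *Mem. Amer. Math. Soc.* 78 (1989).
8. F. Delarue, W. Hammersley. Rearranged stochastic heat equation: ergodicity and related gradient descent on the space of probability measures. Preprint (2024).
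9. F. Delarue, R. Maillet, E. Tanré. Ergodicity of some stochastic Fokker–Planck equations with additive common noise. Preprint (2024).
10. A. Durmus, A. Eberle, A. Guillin, K. Schuh. Sticky nonlinear SDEs and convergence of McKean–Vlasov equations without confinement. *Stoch. Partial Differ. Equ. Anal. Comput.* 12 (2024).
11. W. E, J. C. Mattingly, Ya. Sinai. Gibbsian dynamics and ergodicity for the stochastically forced Navier–Stokes equation. *Comm. Math. Phys.* 224 (2001).
12. A. Eberle. Reflection couplings and contraction rates for diffusions. *Probab. Theory Related Fields* 166 (2016).
13. A. Eberle, R. Zimmer. Sticky couplings of multidimensional diffusions with different drifts. *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019).
14. N. Fournier, A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162 (2015).
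15. B. Gess, R. S. Gvalani, A. Martini. Ergodicity for SPDEs driven by divergence-free transport noise. Preprint.
16. M. Hairer, J. C. Mattingly, M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011).
17. T. Lindvall, L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. *Ann. Probab.* 14 (1986).
18. R. Maillet. A note on the long-time behaviour of stochastic McKean–Vlasov equations with common noise. Preprint (2023).
19. C. Villani. *Optimal Transport: Old and New.* Springer (2009).
20. M. I. Freidlin, A. D. Wentzell. *Random Perturbations of Dynamical Systems*, 3rd ed. Springer (2012).
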